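\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\Mct}{\mathcal{M}_g^{\mathrm{ct}}}
\newcommand{\Mgb}{\overline{\mathcal{M}}_g}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ev}{ev}

\title{Divisorial strata of abelian differentials via a simple pole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mullane's formula for the class of the divisor in $\Mgb$ defined by abelian differentials with $g-2$ zeros of prescribed orders. It uses no limit linear series and no smoothing arguments.
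\end{abstract}

\maketitle

\section{Introduction}

Let $g\geq3$ and let $\kappa=(k_1,\dots,k_{g-2})$ be a list of positive integers with sum $2g-2$. The smooth pointed curves with $\sum k_jp_j\sim K_C$ form a stratum $\PPP(\kappa)\subset\mathcal{M}_{g,g-2}$ of dimension $3g-4$. The pushforward of its closure to $\Mgb$ is an effective divisor $D_\kappa$.

Diaz \cite{Diaz} found the class of $D_\kappa$ for $\kappa=(g+1,1^{g-3})$. The components for $\kappa=(4,2^{g-3})$ were treated by Teixidor i Bigas \cite{Teixidor}, Cukierman \cite{Cukierman}, Farkas \cite{Farkas} and Farkas and Verra \cite{FV}. Mullane \cite{Mullane} obtained a closed formula for every $\kappa$, by finding the limit canonical divisors on a set of test curves and assigning a multiplicity to each. There are now also two algorithms for the classes of arbitrary strata. One is due to Sauvaget \cite{Sauvaget}. The other, due to Janda, Pandharipande, Pixton and Zvonkine \cite[Appendix]{FP}, rests on a relation to Pixton's formula proved in \cite{HS,BHPSS}.

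We give a new proof of Mullane's formula. For a list of integers $k=(k_1,\dots,k_r)$ put
\[
\|k\|=\sum k_j,\qquad P(k)=\prod k_j^2,\qquad d(k)=(r+1)!\int_0^1\prod_{j=1}^r k_j(k_j-t)\,dt .
\]
Expanding the product shows that $d(k)$ is the de Jonqui\`eres number $\mathrm{dJ}[r+1;k_1,\dots,k_r]$ of \cite{Mullane}. We write $\hat k_j$ for $k$ with $k_j$ deleted, $e_j$ for the $j$th unit vector, and $x_+=\max(x,0)$. The complement of $I\subseteq\{1,\dots,g-2\}$ is always called $J$. The sublist indexed by $I$ is $k_I$, and $P_I=P(k_I)$, $d_I=d(k_I)$. For $1\leq i\leq[g/2]$ we abbreviate
\begin{equation}\label{eq:m}
h=g-i,\qquad m=2h-2-\|k_J\|,
\end{equation}
so that $m=\|k_I\|-2i$ when $k=\kappa$. Define
\begin{align*}
M_i(\kappa)={}&\sum_{|I|=i,\ m\geq1}d(m,k_J)\Bigl(i!\,P_I-\sum_{j\in I}(k_j-m-1)_+\,d_{I-j}\Bigr)\\
&+\sum_{|I|=i-1,\ m\leq-2}d_I\Bigl(h!\,m^2P_J-\sum_{j\in J,\ k_j+m\geq1}(k_j+m+1)\,d(k_J+me_j)\Bigr),\\
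N(\kappa)={}&(g-1)!\,P(\kappa)+\sum_{j=1}^{g-2}k_j\sum_{l=0}^{k_j-2}d(l,\hat k_j).
\end{align*}
In particular $M_1=4(g-1)!\,P(\kappa)+\sum_{k_j\geq3}(k_j^2-k_j)\,d(\kappa-2e_j)$. We prove that \emph{for all $g\geq3$ and all $\kappa$, the class of $D_\kappa$ in $\Pic(\Mgb)\otimes\QQ$ is $c_\lambda\lambda+\sum_{i=0}^{[g/2]}c_i\delta_i$, where}
\begin{equation}\label{eq:main}
\begin{gathered}
c_\lambda=\frac{(7-g)M_1}{2(g-1)(g-2)}+\frac{6N}{g-1},\qquad
c_0=\frac{-1}{2(g-1)}\Bigl(N+\frac{M_1}{2(g-2)}\Bigr),\\
c_i=\frac{-M_i}{2(g-i)-2}\qquad(1\leq i\leq[g/2]).
\end{gathered}
\end{equation}
This is the formula of \cite{Mullane} with one misprint corrected. The arXiv version prints the factor $k_j-m-1$, which is a multiplicity, without the positive part. An example in \S\ref{sec:ex} shows that the positive part is needed.

The proof has one geometric step. We add a point $q$ and consider the equation $\sum a_jp_j-q\sim K_C$ in the universal Jacobian over curves of compact type. Its solutions have the expected dimension, so their class is a pullback of the zero section and can be evaluated on any test curve, with no question of transversality. A differential cannot have just one simple pole, so on a smooth curve $q$ must equal some $p_j$. This gives a triangular recursion for the $D_\kappa$, and an integration by parts shows that \eqref{eq:main} solves it. We never have to decide whether a divisor on a nodal curve is a limit of canonical divisors of type $\kappa$, except for one exclusion by a dimension count. All the multiplicities, and the case of de Jonqui\`eres' formula that we need, come from the single observation in \S\ref{sec:pole}.

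The idea of reaching holomorphic strata by adding a simple pole comes from \cite[Appendix]{FP}. Our relation \eqref{eq:rec} is a pushforward of the compact type case of the relation proposed there, whose multiplicities were established in general by Holmes and Schmitt \cite{HS}. The pullback of the zero section is the double ramification cycle studied by Hain \cite{Hain} and Grushevsky and Zakharov \cite{GZ}. The number found in \S\ref{sec:G} is a function field case of the heights computed by de Jong \cite{deJong} and Wilms \cite{Wilms}. We use none of these results, since the cases we need have short direct proofs. The test curves $A$ and $C_i$, and the argument for $A$, are as in \cite{Mullane}.

\section{Preliminaries}

\subsection{Divisor theory on $\Mgb$}
We work over $\mathbb{C}$, with rational classes on moduli stacks. The classes $\lambda,\delta_0,\dots,\delta_{[g/2]}$ form a basis of $\Pic(\Mgb)\otimes\QQ$. On a family $\pi$ of smooth curves we have $\pi_*(\omega^2)=12\lambda$, and for $g\geq3$ there is such a family over a complete curve with $\deg\lambda>0$. For these facts, and for the degrees of the basic classes on the test curves below, see \cite{HM}.

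\subsection{Strata of canonical divisors}\label{sec:strata}
Let $\mu$ be a list of $n$ integers with sum $2h-2$. Let $\PPP(\mu)\subset\mathcal{M}_{h,n}$ be the substack defined by the equation $\sum\mu_jp_j\sim K$ in the relative Jacobian. If all $\mu_j\geq0$, it is smooth of dimension $2h-2+n$ \cite[Theorem 1.1(a)]{Pol}. Otherwise it is empty or of pure dimension $2h-3+n$ \cite[\S0.1 and Theorem 2]{FP}.

Only finitely many $\mu$ will occur for a given $g$. Comparing these dimensions with $\dim\mathcal{M}_{h,1}=3h-2$ gives the following.

\smallskip
\emph{Let $(Y,y)$ be a general pointed curve of genus $h\geq1$. If a canonical divisor is supported on $y$ and $r$ other points, then $r\geq h-1$. If $r=h-1$, the divisor is effective.}

\subsection{The Picard variety}
For a smooth curve $Y$ of genus $h$ and integers $b_1,\dots,b_h$,
\begin{equation}\label{eq:deg}
\text{the map }Y^h\to\Pic^{\|b\|}(Y),\quad(p_j)\mapsto\sum b_jp_j,\quad\text{has degree }h!\,P(b).
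\end{equation}
For $b=(1,\dots,1)$ this is Jacobi inversion. Inserting the $b_j$ multiplies the pullback of an invariant volume form by $P(b)$, which gives the general case.

\subsection{Differentials with one simple pole}\label{sec:pole}
Let $\pi$ be a family of genus $h\geq1$ curves of compact type over a smooth variety $U$, with a section $q$ avoiding the nodes. Let $H$ be an effective Cartier divisor on the total space that contains no whole fibre. Assume that $L=\OO(H-q)\otimes\omega^{-1}$ has degree zero on every component of every fibre, and that $q^*H=\sum\mu_lB_l$ with $\mu_l>0$ and $B_l$ effective divisors on $U$. Let $Z\subset U$ be the scheme where $L$ is trivial, that is, the preimage of the zero section of the Jacobian.

\smallskip
\emph{The scheme $Z$ is contained in $q^*H$. If it has codimension $h$, then as cycles}
\begin{equation}\label{eq:pole}
[Z]=\sum\mu_l\,[Z\cap B_l].
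\end{equation}

To prove this, note that on a fibre a nonzero section of $L^{-1}$ vanishes nowhere. Hence $H^1(\OO(H))=H^0(L^{-1}(-q))^\vee=0$ on each fibre, and $V=\pi_*\OO(H)$ is a vector bundle of rank $h$. After any base change we have an exact sequence
\[
V\xrightarrow{\ \ev\ }q^*\OO(H)\longrightarrow R^1\pi_*(L\otimes\omega)\longrightarrow0,
\]
and $\pi_*L^{-1}=\ker(\ev^\vee)$ by duality. If $L$ is trivial, the last term is invertible, so $\ev=0$. If $\ev=0$, then locally on the base $L^{-1}$ has a section that is nonzero on each fibre, so $L$ is trivial. Thus $Z$ is the zero scheme of $\ev$.

The canonical section $1$ of $\OO(H)$ is nonzero on each fibre, so it belongs to a local basis $1,v_2,\dots,v_h$ of $V$. Moreover $\ev(1)$ is an equation of $q^*H$. Hence locally $Z=\Gamma\cap q^*H$, where $\Gamma$ is cut out by the $h-1$ equations $\ev(v_2),\dots,\ev(v_h)$. If $Z$ has codimension $h$, then $q^*H$ meets $\Gamma$ properly and $[Z]=\sum\mu_l[\Gamma\cap B_l]$. Since $\Gamma\cap B_l=Z\cap B_l$, this is \eqref{eq:pole}.

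\subsection{de Jonqui\`eres' formula}\label{sec:dJ}
For a function $F$ of lists $k=(k_1,\dots,k_r)$ define
\[
(TF)(k)=\sum_jk_jF(k-e_j).
\]
Let $f(t)=\prod k_j(k_j-t)$ and $Q(k)=\prod k_j(k_j-1)$, so that $f(0)=P$ and $f(1)=Q$. For any $s$ we have
\[
\sum_j\frac{f(t)}{k_j-t}=-f'(t),\qquad\frac{(k_j+s)(k_j+s-t)}{k_j-t}=k_j+2s+\frac{s(s+t)}{k_j-t}.
\]
Integrate the first identity. Multiply the second by $f$, sum over $j$ and integrate by parts. The results are
\begin{align}
\sum_jk_j\,d(\hat k_j)&=r!\,(P-Q),\label{eq:delete}\\
\sum_jk_j\,d(k+se_j)&=\bigl(\|k\|+(2r+1)s\bigr)d+(r+1)!\bigl(s^2P-s(s+1)Q\bigr).\label{eq:shift}
\end{align}
The case $s=-1$ is the first of the following formulas, and the other two are immediate:
\begin{equation}\label{eq:T}
\begin{gathered}
Td=(r+1)!\,P+(\|k\|-2r-1)\,d,\\
TP=\Bigl(\|k\|-2r+\sum_j\frac1{k_j}\Bigr)P,\qquad TQ=(\|k\|-2r)\,Q.
\end{gathered}
\end{equation}

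Now let $(Y,y)$ be general of genus $h\geq1$, and let $k$ be a list of $h-1$ nonnegative integers with $\|k\|\leq2h-2$.

\smallskip
\emph{The scheme $Z_k\subset Y^{h-1}$ defined by $\sum k_jp_j+(2h-2-\|k\|)y\sim K_Y$ is finite of length $d(k)$.}
\smallskip

By \S\ref{sec:strata} the projective scheme $Z_k$ lies in the affine variety $(Y-y)^{h-1}$, so it has finite length $\ell(k)$. If some $k_j=0$, then $Z_k$ is empty by \S\ref{sec:strata}, and $d(k)=0$ too. Otherwise put $\mu=2h-1-\|k\|>0$. Apply \eqref{eq:pole} to the constant family over $Y^h=\{(p_1,\dots,p_{h-1},q)\}$ with $H=\sum k_jp_j+\mu y$. Here $Z$ meets $\{q=p_j\}$ in $Z_{k-e_j}$ and $\{q=y\}$ in $Z_k$, so it is finite, and \eqref{eq:deg} gives $h!\,P=T\ell+\mu\ell$. By \eqref{eq:T} the function $d$ satisfies the same relation. Hence $\ell=d$ by induction on $\|k\|$.

\section{A recursion for $D_\kappa$}

From now on $a=(a_1,\dots,a_{g-2})$ is a list of positive integers with sum $2g-1$. We put $D_\kappa=0$ when $\kappa$ has a zero entry. This agrees with the definition by pushforward, because the corresponding point moves freely.

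Let $\CC$ and $\JJ$ be the universal curve and Jacobian over the stack $\Mct$ of curves of compact type, and let $\epsilon:\CC^{g-1}\to\Mct$ be the fibre power. The map
\[
u(p_1,\dots,p_{g-2},q)=\sum a_jp_j-q-K_C
\]
extends from smooth curves to a morphism $u:\CC^{g-1}\to\JJ$. Indeed, given a local section $z$ of $\CC$, it is a linear combination of the maps $p\mapsto p-z$ and $(2g-2)z-K_C$. These have smooth sources, so they extend because $\JJ$ is an abelian scheme \cite[\S8.4]{BLR}.

Consider a curve $X\cup Y$ with smooth components of genera $i$ and $h$, glued by $x\sim y$. Here $u$ is computed by twisting to degree zero on each component. Its coordinate in $\Jac(X)$ is therefore
\begin{equation}\label{eq:aspect}
\bigl(\text{the part of }\textstyle\sum a_jp_j-q\text{ on }X-x\bigr)+m_xx-K_X,
\end{equation}
where $m_x$ makes the degree zero, and similarly for $Y$. By continuity this also holds when some of the points lie at the node.

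Let $[0]$ be the class of the zero section of $\JJ$, and define a divisor class on $\Mct$ by
\[
R(a)=\epsilon_*u^*[0].
\]
We compute it from the scheme $Z=u^{-1}(0)$. We may remove a subset of codimension two from $\Mct$. We shall see that $Z$ then lies in the smooth locus of $\epsilon$ and has the expected dimension $3g-4$, so that $R(a)=\epsilon_*[Z]$.

\subsection{Smooth curves}
Over $\Mg$ apply \S\ref{sec:pole} with $H=\sum a_jp_j$, so that $q^*H=\sum a_j\{q=p_j\}$. Where $p_1,\dots,p_{g-2}$ are distinct, $Z\cap\{q=p_j\}$ is $\PPP(a-e_j)$, which is smooth of dimension $3g-4$. The rest is a union of strata with fewer points and has smaller dimension. By \eqref{eq:pole}, the components of $Z$ that meet $\epsilon^{-1}(\Mg)$ contribute $\sum a_jD_{a-e_j}=(TD)(a)$.

\subsection{Curves with a separating node}
Let $X\cup Y$ be general in $\Delta_i$ and take a point of $Z$ above it. Let $r_X$ and $r_Y$ be the numbers of distinct points among $p_1,\dots,p_{g-2},q$ on $X-x$ and on $Y-y$. By \eqref{eq:aspect} we obtain a canonical divisor on each component, so $r_X\geq i-1$ and $r_Y\geq h-1$ by \S\ref{sec:strata}.

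Suppose that both are equalities. Then both divisors are effective. Now $m_x+m_y+2$ is the total coefficient of the points at the node, so some $p_j$ lies at the node. As $r_X+r_Y=g-2$, the other points are distinct and away from the node. Then $q$ has coefficient $-1$, which contradicts effectivity.

Hence $r_X+r_Y=g-1$, so all the points are distinct and away from the node. The fibre of $Z$ is therefore both projective and affine, and so it is finite.

Take the case $(r_X,r_Y)=(i,h-1)$. The divisor on $Y$ is effective. So $X$ carries $q$ and the $p_j$ indexed by a set $I$ with $|I|=i-1$, and $\mu=2h-1-\|a_J\|$ is positive. For each such $I$, the solution scheme is the product of $Z_{a_J}$ with a fibre of a map $X^i\to\Jac(X)$. By \eqref{eq:deg} and \S\ref{sec:dJ} its length is $i!\,P_Id_J$, where $P_I$ and $d_J$ are now evaluated on $a$.

Near such a solution apply \eqref{eq:pole} with $H=\sum a_jp_j+\mu\mathcal{X}$, where $\mathcal{X}$ is the divisor swept out by the components $X$ in a versal family. The degree condition holds because $\|a_J\|+\mu=2h-1=\deg\omega|_Y$. Since $q^*H=\mu\,\epsilon^*\Delta_i$, the set $I$ contributes $\mu\,i!\,P_Id_J\,\delta_i$. The case $(r_X,r_Y)=(i-1,h)$ is symmetric.

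\subsection{The recursion}\label{sec:unique}
Adding the contributions, we obtain on $\Mct$
\begin{equation}\label{eq:rec}
(TD)(a)=R(a)-\sum_{i=1}^{[g/2]}E_i\,\delta_i,
\end{equation}
where
\[
E_i=\sum_{|I|=i-1}\Bigl((2h-1-\|a_J\|)_+\,i!\,P_Id_J+(2i-1-\|a_I\|)_+\,h!\,P_Jd_I\Bigr).
\]

Such a recursion has at most one solution. Let $F$ be a function of nonnegative lists $\kappa$ with sum $2g-2$ that vanishes when an entry is zero, and suppose $(TF)(a)=0$ for all $a$. If $F\neq0$, choose $\kappa$ with $F(\kappa)\neq0$ and $k_1$ maximal. Then $(TF)(\kappa+e_1)=(k_1+1)F(\kappa)\neq0$, a contradiction.

\section{Test curves}

Write $D_\kappa=c_\lambda\lambda+\sum c_i\delta_i$ and regard the coefficients as unknown functions of $\kappa$. Since $\epsilon$ is flat and proper, the degree of $R(a)$ on a complete curve in $\Mct$ is the degree of $u^*[0]$ on the fibre power over that curve. We put
\[
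\sigma=9+\sum_j(a_j-2)^2.
\]

\subsection{Test curve $A$}
Glue a base point of a general pencil of plane cubics to a general pointed curve $(Y,y)$ of genus $g-1$. The degrees of $\lambda,\delta_0,\delta_1$ are $1,12,-1$, and the other $\delta_i$ have degree zero.

Suppose that a member of this family lies in $D_\kappa$. It then has a one-parameter smoothing with sections $p_j$ such that $\sum k_jp_j$ is canonical on the generic fibre. On the minimal resolution of the total space, $\omega(-\sum k_jp_j)$ is represented by a divisor supported on the special fibre. Restricting to $Y$ gives $K_Y\sim m_yy+\sum_{p_j\in Y}k_jp_j$. By \S\ref{sec:strata} all $g-2$ points lie on $Y$ and $m_y\geq0$. But then degrees give $m_y=-2$. So $A$ misses $D_\kappa$, and
\begin{equation}\label{eq:A}
c_\lambda+12c_0-c_1=0.
\end{equation}

\subsection{Test curve $C_i$}
Glue a fixed pointed curve $(X,x)$ of genus $i$ to a moving point $y$ of a fixed curve $Y$ of genus $h$. Then $\delta_i$ has degree $2-2h$ and the other basic classes have degree zero.

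The components of the fibre power are the products $X^r\times Y^{g-1-r}\times Y$, one for each way of distributing the points, with the last factor recording $y$. By \eqref{eq:aspect}, $u$ is a product of maps $X^r\to\Jac(X)$ and $Y^{g-r}\to\Jac(Y)$. Its degree is zero unless $r=i$, and in that case it is given by \eqref{eq:deg}. Let $I$ index the $p_j$ on $X$. The coefficient of $y$ is $\|a_I\|-2i$ if $q\in Y$, and $\|a_I\|-2i-1$ if $q\in X$. Hence \eqref{eq:rec} gives
\begin{equation}\label{eq:C}
\begin{split}
(2-2h)\,Tc_i={}&i!\,h!\,P(a)\Bigl(\sum_{|I|=i}(\|a_I\|-2i)^2+\sum_{|I|=i-1}(\|a_I\|-2i-1)^2\Bigr)\\
&+(2h-2)E_i.
\end{split}
\end{equation}
For $i=1$ the right side is $(g-1)!\,P(a)\,(\sigma+2g-4)$.

\subsection{Test curve $G$}\label{sec:G}
Let $\pi:\cS\to G$ be a family of smooth curves over a smooth complete curve with $\deg\lambda>0$, and let $\JJ_G$ be its Jacobian. After a finite base change, $\pi$ has a section and there is a line bundle $\xi$ with $(2g-2)\xi\sim K$ on each fibre. Define $\iota:\cS\to\JJ_G$ by $p\mapsto p-\xi$. For any $b\in\ZZ^{g-1}$, let $\Phi(b)$ be the degree of the pullback of $[0]$ to the fibre power $\cS^{g-1}$ under $\sum b_j\iota(p_j)$. Then $G\cdot R(a)=\Phi(a,-1)$.

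We find the shape of $\Phi$ from the multiplication maps $[s]$ of $\JJ_G$, by the usual weight argument (compare \cite{DM}). The map $[s]^*$ acts by $s^r$ on the degree $r$ cohomology of a fibre, and $G$ has cohomology only in degrees at most two. By the Leray spectral sequence, $H^4(\JJ_G,\QQ)$ is a direct sum of subspaces on which $[s]^*$ acts by $s^2$, $s^3$ and $s^4$. The last injects into the cohomology of a fibre, and the other two restrict to zero. Let $w\in H^4(\JJ_G,\QQ)$ be the pushforward of $[\cS^{g-2}]$ under $\sum_{j\geq2}b_j\iota(p_j)$. Then
\begin{equation}\label{eq:w}
\Phi(b)=\int_{\cS}\iota^*[-b_1]^*w
\end{equation}
is a combination of $b_1^2,b_1^3,b_1^4$. As $\Phi$ is symmetric, it is a polynomial divisible by $P(b)$. It is homogeneous of degree $2g$, because $[s]_*[0]=[0]$ and $[s]_*[s]^*=s^{2g}$ imply $[s]^*[0]=s^{2g}[0]$ in cohomology. Thus $\Phi/P$ is a symmetric quadratic form. Writing $\bar b$ for the mean of the $b_j$, we have
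\[
\Phi(b)=P(b)\Bigl(\alpha\sum_j(b_j-\bar b)^2+\beta\,\bar b^2\Bigr)\deg\lambda
\]
for two constants $\alpha$ and $\beta$.

Let $\mathcal{L}$ be a Poincar\'e bundle and put $\theta=-\frac12\pi_*c_1(\mathcal{L})^2$, so that $[s]^*\theta=s^2\theta$. The image of $\sum\iota(p_j):\cS^{g-1}\to\JJ_G$ is the relative theta divisor, and it is covered $(g-1)!$ times. By Grothendieck--Riemann--Roch its class is
\[
-c_1\bigl(R\pi_*(\mathcal{L}\otimes\xi^{g-1})\bigr)=-\lambda-\tfrac12\pi_*\bigl(c_1(\mathcal{L})^2-\tfrac14\omega^2\bigr)=\theta+\tfrac12\lambda.
\]
Intersecting with the zero section computes $\Phi(1,\dots,1)$ and gives $\beta=(g-1)!/2$.

Next take $b_2=\dots=b_{g-1}=1$. By Poincar\'e's formula \cite[I.5]{ACGH}, $w$ agrees with $(g-2)!\,\theta^2/2$ on a fibre, so the latter class is the component of $w$ of weight $s^4$. If $\Delta$ is the diagonal of $\cS^2$, then
\[
\iota^*\theta=-\frac12\pi_*\Bigl(\Delta-\frac{\omega}{2g-2}\Bigr)^2=\frac{g\,\omega}{2g-2}-\frac{3\lambda}{2(g-1)^2},\qquad\int_{\cS}\iota^*\theta^2=\frac{3g}{g-1}\deg\lambda.
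\]
Comparing the coefficients of $b_1^4$ in \eqref{eq:w} gives
\[
\frac{g-2}{g-1}\,\alpha+\frac{\beta}{(g-1)^2}=\frac{3g\,(g-2)!}{2(g-1)},\qquad\text{so}\qquad\alpha=\frac{(3g-1)(g-3)!}{2}.
\]
For $b=(a,-1)$ the mean is $2$, so \eqref{eq:rec} gives
\begin{equation}\label{eq:G}
Tc_\lambda=(g-1)!\,P(a)\Bigl(\frac{(3g-1)\,\sigma}{2(g-1)(g-2)}+2\Bigr).
\end{equation}

\subsection{The class of $D_\kappa$}
The expressions \eqref{eq:main} satisfy \eqref{eq:A}, and they vanish when an entry of $\kappa$ is zero. By \S\ref{sec:unique} it remains to check that they satisfy \eqref{eq:C} and \eqref{eq:G}. This uses only the identities of \S\ref{sec:dJ}.

\subsubsection{The coefficients $c_i$ for $i\geq1$}
We first simplify $M_i$. Its subtracted terms are multiples of $d(m,k_J)\,d_{I-j}$ with $|I|=i$, $j\in I$, $m\geq1$ and $k_j\geq m+2$. Such a term has weight $k_j-m-1$ in the first sum. It has weight $m+1$ in the second, where it is indexed by $I-j$. Hence
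\[
M_i=\sum_{|I|=i,\ m\geq1}d(m,k_J)\Bigl(i!\,P_I-\sum_{j\in I,\ k_j\geq m+2}k_j\,d_{I-j}\Bigr)+\sum_{|I|=i-1,\ m\leq-2}h!\,m^2P_Jd_I.
\]
The condition $m\geq1$ can be dropped. If $m=0$, then $d(m,k_J)=0$. If $m<0$, the bracket is $i!\,Q_I$ by \eqref{eq:delete}, and this vanishes because $\|k_I\|<2|I|$ forces an entry equal to $1$.

Now move all the subtracted terms to the second sum. By \eqref{eq:shift} with $s=m$, the factor multiplying $d_I$ there becomes
\begin{equation}\label{eq:bracket}
h!\,m^2P_J-\sum_{j\in J}k_j\,d(k_J+me_j)=h!\,m(m+1)Q_J-(2h-2)(m+1)\,d_J.
\end{equation}
Here $m(m+1)Q_J=0$ for all $m\geq-1$, since $m\geq1$ means $\|k_J\|<2|J|$. Thus $M_i=S_1+S_2+(2h-2)S_3$, where
\begin{gather*}
S_1=\sum_{|I|=i}i!\,P_I\,d(m,k_J),\qquad S_2=\sum_{|I|=i-1}h!\,m(m+1)\,d_IQ_J,\\
S_3=\sum_{|I|=i-1}(-m-1)_+\,d_Id_J.
\end{gather*}
Each of these also vanishes when an entry is zero.

We apply $T$ and evaluate at $a$, keeping the definition \eqref{eq:m} of $m$. Then $\|a_I\|=2i+m+1$. Lowering an entry in $I$ fixes $m$, while lowering an entry in $J$ raises $m$ by one.

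For $|I|=i$, formula \eqref{eq:T} applied to $a_I$ and to $(m+1,a_J)$ gives
\begin{align*}
TP_I&=(m+1)P_I+\sum_{j\in I}a_jP_{I-j},\\
\sum_{j\in J}a_j\,d(m+1,a_J-e_j)&=h!\,(m+1)^2P_J-(m+1)\,d(m,a_J).
\end{align*}
The terms $(m+1)P_I\,d(m,a_J)$ cancel in $TS_1$. Reindexing the terms $P_{I-j}$ leaves
\[
TS_1=i!\,h!\,P(a)\sum_{|I|=i}(m+1)^2+\Xi,\qquad\Xi=\sum_{|I|=i-1}i!\,P_I\sum_{j\in J}a_j\,d(a_J+me_j).
\]
For $|I|=i-1$, formula \eqref{eq:T} reads
\[
Td_I=i!\,P_I+(m+2)d_I,\qquad Td_J=h!\,P_J-(m+1)d_J,\qquad TQ_J=-mQ_J.
\]
So the terms $d_IQ_J$ cancel in $TS_2$. The terms $d_Id_J$ cancel in $TS_3$, because $(m+2)(-m-1)_+=(m+1)(-m-2)_+$. Using \eqref{eq:bracket} again, we are left with
\begin{align*}
TS_2&=\sum_{|I|=i-1}i!\,h!\,m(m+1)P_IQ_J\\
&=i!\,h!\,P(a)\sum_{|I|=i-1}m^2-\Xi+(2h-2)\sum_{|I|=i-1}(m+1)\,i!\,P_Id_J,\\
TS_3&=\sum_{|I|=i-1}\bigl((-m-1)_+\,i!\,P_Id_J+(-m-2)_+\,h!\,P_Jd_I\bigr).
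\end{align*}
Finally $(m+1)+(-m-1)_+=(2h-1-\|a_J\|)_+$ and $-m-2=2i-1-\|a_I\|$. Hence $TS_1+TS_2+(2h-2)TS_3$ is the right side of \eqref{eq:C}, and $(2-2h)c_i=M_i$.

\subsubsection{The coefficients $c_\lambda$ and $c_0$}
Fix $j$ and put $\gamma_l=d(l,\hat a_j)$. By \eqref{eq:T}, $T$ sends the $j$th summand of $N$ to
\[
a_j(a_j-1)\sum_{l=0}^{a_j-3}\gamma_l+a_j\sum_{l=0}^{a_j-2}\Bigl((g-1)!\,P(a)\frac{l^2}{a_j^2}+(l+2-a_j)\gamma_l-l\,\gamma_{l-1}\Bigr).
\]
All the $\gamma_l$ cancel. Since $TP=(3+\sum1/a_j)P$ and $\sum(a_j-2)=3$, we obtain
\[
\frac{TN}{(g-1)!\,P(a)}=3+\sum_j\frac1{a_j}\Bigl(1+\sum_{l=0}^{a_j-2}l^2\Bigr)=3+\sum_j\frac{2a_j^2-9a_j+13}{6}=\frac{2\sigma+3g-9}{6}.
\]
We have already shown that $TM_1=(g-1)!\,P(a)\,(\sigma+2g-4)$, and
\[
\frac{(7-g)(\sigma+2g-4)}{2(g-1)(g-2)}+\frac{2\sigma+3g-9}{g-1}=\frac{(3g-1)\,\sigma}{2(g-1)(g-2)}+2.
\]
So the expression for $c_\lambda$ in \eqref{eq:main} satisfies \eqref{eq:G}. Then \eqref{eq:A} gives $c_0$, and \eqref{eq:main} is proved.\qed

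\section{The divisors $D_\kappa$ in low genus}\label{sec:ex}

For $g=3$ the only list is $a=(5)$, with $\sigma=18$. Equations \eqref{eq:G} and \eqref{eq:C} read $5c_\lambda=1900$ and $-10c_1=1000$. Hence $D_{(4)}=380\lambda-40\delta_0-100\delta_1$, as in \cite[\S4.1]{Mullane}.

For $g=4$ the lists $a=(6,1),(5,2),(4,3)$ give in turn
\begin{align*}
D_{(5,1)}&=930\lambda-100\delta_0-270\delta_1-360\delta_2,\\
D_{(4,2)}&=1848\lambda-200\delta_0-552\delta_1-696\delta_2,\\
D_{(3,3)}&=1818\lambda-198\delta_0-558\delta_1-486\delta_2.
\end{align*}
The second class is the sum of the classes of the even and odd components given in \cite[\S4.3]{Mullane}, whose $\delta_2$ coefficients are $-216$ and $-480$. Without the positive part in the definition of $M_2$, formula \eqref{eq:main} would give $-780$ in place of $-696$.

\end{document}
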